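\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,xspace,hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\shuffle}{\textsc{Shuffle}\xspace}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\plu}{\mathit{plu}}

\title{Plurality Consensus via Shuffling:\\A Short Proof from Maclaurin's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{plurality consensus}, $n$ nodes of a network start with one of $k$ opinions
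each and must find the most frequent one. Berenbrink, Friedetzky, Kling, Mallmann-Trenn,
and Wastell showed that their \shuffle protocol solves this problem for any positive bias
and a general class of communication patterns, with a trade-off between time and memory.
Most of their proof is spent on the dependencies among the tokens that the nodes exchange.

We prove the same theorem by a short, self-contained argument. We follow the product of a
non-negative function over the token positions. By Maclaurin's inequality, a round of
\shuffle gives this product no larger an expectation than a step of independent random
walks does. Both tails of the required Chernoff bound follow at once.
\end{abstract}

\section{Introduction}

The \emph{plurality consensus} problem asks the $n$ nodes of a network, each of which holds
one of $k$ opinions, to determine the opinion with the largest initial support. A protocol
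is judged by its number of rounds and by its memory per node. Both depend on the
\emph{bias} $\alpha$, the lead of the most frequent opinion as a fraction of $n$, and on
which edges are available in each round.

The \shuffle protocol of Berenbrink, Friedetzky, Kling, Mallmann-Trenn, and
Wastell~\cite{BFKMW,BFKMWesa} treats many communication patterns in a uniform way. Every
node creates $\gamma$ tokens that carry its opinion, and neighbors keep exchanging random
tokens. Once per mixing time $\tmix$, each node counts the tokens of its own opinion that it
holds, and the largest running total is broadcast. The main theorem
of~\cite{BFKMW}\footnote{Statement numbers refer to the arXiv version~\cite{BFKMW}, where
this is Theorem~2.} says that about $\log n/(\alpha^2T)$ tokens per node and
$O(T\cdot\tmix)$ rounds suffice, where $T$ is a trade-off parameter. Its difficulty is that
the counts must be concentrated although the tokens do not move independently. This paper
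gives a direct proof of that concentration, and hence of the theorem.

\subsection{Related Work}

We concentrate on work that bears on the proof. A broader account of the problem is given
in~\cite{BFKMW}.

\myparagraph{Plurality Consensus}
On the clique there are fast protocols for exact majority~\cite{AGV} and, under assumptions
on the bias, for many opinions~\cite{BCNPS,GP}. \shuffle needs neither a clique nor a large
bias. The only analysis of it that we know is the one by its authors, which has four steps.
A coupling shows that the tokens' destinations in one round satisfy the negative regression
condition of Dubhashi and Ranjan~\cite{DR}. A sequence of hybrid processes then bounds the
probability that given tokens all lie in a given set of nodes. This bound is converted into
an upper tail bound with a domination lemma from~\cite{ABKU}. Finally, the lower tail is
obtained from the tokens of all other opinions.

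\myparagraph{Load Balancing}
The idea of comparing tokens with independent random walks comes to \shuffle from Sauerwald
and Sun~\cite{SS}, who used it for load balancing along matchings. Berenbrink et
al.~\cite{BEFHKKS} develop this line further by means of negative association, again for
matchings.

\myparagraph{Exclusion Processes}
The comparison is older in the theory of particle systems. Liggett's
inequality~\cite[Proposition~VIII.1.7]{Liggett} bounds expectations of positive definite
functions under symmetric exclusion by those under independent walks. See~\cite{GRV} for a
version with several particles per site. Our Lemma~\ref{lem:product} is an analogue for
\shuffle, restricted to product functions, and the choice of such test functions is borrowed
from this theory. Chernoff bounds for random swaps can also be derived from the much deeper
theory of stable polynomials~\cite{BBL}, as is done in~\cite{PA}.

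\myparagraph{Sampling Without Replacement}
Lemma~\ref{lem:maclaurin} is a classical inequality of Maclaurin~\cite[Theorem~52]{HLP}.
It is also a special case of Hoeffding's comparison of sampling with and without
replacement~\cite[Theorem~4]{Hoeffding}. Its use for the exponential moment of a single
sample is well known; see~\cite{Jiang} for a recent instance in card shuffling.

\subsection{Our Contribution}

We prove the main theorem of~\cite{BFKMW} with the same time bound and the same memory
bound, including its constants. The protocol and the theorem are theirs, as is the plan of
separating the counters and then broadcasting. What we contribute is the argument for
concentration.

The observation behind it is that all tokens on a node draw from the \emph{same} urn. Give
each node $v$ a weight $f(v)\ge0$ and multiply the weights at the positions of some set of
tokens. In one round, the tokens on $v$ sample their new weights without replacement from an
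urn whose mean is $(P_tf)(v)$, where $P_t$ is the transition matrix of a single token.
Maclaurin's inequality lets us replace each of these weights by the mean. The result is a
product of the same form with $P_tf$ in place of $f$, so the step can be repeated. With
weight $e^\lambda$ on one node and $1$ elsewhere, the product is the exponential moment that
we need, for either sign of $\lambda$.

Thus negative regression, its coupling, the hybrid processes, the domination lemma, and the
separate treatment of the lower tail all drop out.\footnote{We also avoid a step in the proof
of~\cite[Lemma~4]{BFKMW} that needs repair. It bounds every tail probability of a token
count by that for independent walks. As the two counts have equal means, this would force
them to have equal distributions.} No result from the literature is used. We include the
few lines that prove Maclaurin's inequality.

\section{Model \& General Definitions}\label{sec:model}

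We use the model of~\cite{BFKMW}. Let $G=(V,E)$ be an undirected graph with $n$ nodes, where
$n$ is sufficiently large. Node $u$ has opinion $o_u\in\{1,\dots,k\}$, and $n_i$ nodes have
opinion $i$. We number the opinions so that $n_1>n_2\ge\dots\ge n_k$. The bias is
$\alpha=(n_1-n_2)/n\in[1/n,1]$.

\myparagraph{Communication Model}
A \emph{communication pattern} specifies for each round $t=1,2,\dots$ a set of \emph{active}
edges, and only these can be used in that round. The pattern is fixed, so all probabilities
refer to the random choices of the protocol. Let $d_t(u)$ be the number of active edges
joining $u$ to other nodes in round $t$, and let $\Delta=\max_{t,u}d_t(u)$. The parameters
of the protocol, including $\Delta$ and the mixing time, are known to the nodes. Memory is
the number of bits that a node keeps from one round to the next.

\myparagraph{Notation}
We write $\log$ for the logarithm to base $2$ and $\disc(x)=\max_vx(v)-\min_vx(v)$ for the
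discrepancy of a vector. A matrix $Q$ acts on load vectors by $(xQ)(u)=\sum_vx(v)Q[v,u]$ and
on weights by $(Qf)(v)=\sum_uQ[v,u]f(u)$. Time $t$ means the end of round $t$, and $\E_t$
denotes expectation given the history up to time $t$.

\myparagraph{Smoothing Property}
Define the symmetric, doubly stochastic matrix $P_t$ by
\[
P_t[u,v]=\begin{cases}
1/(2\Delta)&\text{if $u\ne v$ and $\{u,v\}$ is active in round $t$,}\\
1-d_t(u)/(2\Delta)&\text{if $u=v$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{definition}[Mixing time]
The \emph{mixing time} $\tmix$ is the least $\tau$ such that
$\disc(xP_{s+1}\cdots P_{s+\tau})\le n^{-5}$ for all $s\ge0$ and all
$x\in[0,1]^V$.\footnote{The formula in~\cite{BFKMW} counts such a window as having length
$\tau-1$. The difference is absorbed by the $O(\cdot)$ terms in our proof.}
\end{definition}

We divide time into \emph{phases} of $\tmix$ rounds. The \emph{matrix of the phase} from
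time $s$ to time $s+\tmix$ is $Q=P_{s+1}\cdots P_{s+\tmix}$. Since $Q$ is doubly stochastic,
$xQ$ has the same mean as $x$. So, if $x\in[0,1]^V$ has mean $p$, then
\begin{equation}\label{eq:smooth}
0\le(xQ)(u)\le1\qquad\text{and}\qquad|(xQ)(u)-p|\le n^{-5}\qquad\text{for all }u\in V.
\end{equation}

\section{Protocol \shuffle}

We first state the theorem. Section~\ref{sec:protocol} specifies the protocol, and
Section~\ref{sec:analysis} contains the proof.

\begin{theorem}[{\cite[Theorem~2]{BFKMW}}]\label{thm:main}
Fix a communication pattern, a parameter $T\in\N$, and a constant $b\in\N$. Put
$L=12\log(n)/\alpha^2$, and run \shuffle with $\gamma$ tokens per node, where
$L/(2T)\le\gamma\le\lceil L/T\rceil$. With probability at least $1-n^{-b}$, all nodes know
the plurality opinion after $O(T\cdot\tmix)$ rounds. Each node uses at most
\[
\left(\frac{12\log n}{\alpha^2T}+4\right)\log k
+4\log\left(\frac{12\log n}{\alpha^2}\right)+\log(T\cdot\tmix)
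\]
bits of memory.
\end{theorem}

Here, as in~\cite{BFKMW}, the definition of \shuffle requires $\gamma$ to be a multiple of
$2\Delta$. The original choice is $\gamma=\lceil L/T\rceil$, with divisibility taken as an
assumption. Our range for $\gamma$ contains this choice, and it contains a multiple of
$2\Delta$ whenever $\lceil L/T\rceil\ge2\Delta$. For example, $T=1$ and
$T=\lceil L/2\rceil$ give the two ends of the trade-off for matchings.

\begin{corollary}
Suppose that the active edges of each round form a matching and $k\ge2$. With high
probability, \shuffle finds the plurality opinion
\begin{enumerate}
\item in $O(\tmix)$ rounds with $O(L\log k+\log\tmix)$ bits per node, or
\item in $O(L\cdot\tmix)$ rounds with $O(\log k+\log L+\log\tmix)$ bits per node.
\end{enumerate}
\end{corollary}

\subsection{Protocol Description}\label{sec:protocol}

Node $u$ starts with $\gamma$ tokens labeled $o_u$, a counter $c_u=0$, a pair
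$(\dom_u,e_u)=(o_u,0)$, and an output $\plu_u=o_u$. In round $t$ it performs the following
steps.
\begin{description}
\item[Shuffle.] It prepares $\gamma$ \emph{slots}, of which $\gamma P_t[u,v]$ are addressed
to $v$, for each $v\in V$ including $u$ itself. It assigns its tokens to the slots by a
uniformly random bijection, independent of all other choices. Each token moves to the
address of its slot.\footnote{This is the process analyzed in~\cite[Section~3.2]{BFKMW}.
The listing there has $2\Delta$ tokens per edge instead of $\gamma/(2\Delta)$. Our proof
applies equally to any fixed number of tokens per edge, provided that $P_t$, and hence
$\tmix$, describes the resulting walk of a token.}
\item[Broadcast.] Among its own pair $(\dom_u,e_u)$ and the pairs of its active neighbors,
it adopts one with the largest second entry.
\item[Update.] If the round ends a phase, it adds to $c_u$ the number of tokens labeled
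$o_u$ that it now holds. It then sets $\plu_u:=\dom_u$ and $(\dom_u,e_u):=(o_u,c_u)$.
\end{description}
Because $P_t$ is doubly stochastic, every node holds exactly $\gamma$ tokens at all times.
To keep the counters bounded, the nodes stop after $R+1$ phases, where
\[
R=\lceil3(b+2)L/\gamma\rceil\le6(b+2)T.
\]
Stopping is needed only for the memory bound (see the remarks at the end).

\subsection{Analysis of \shuffle}\label{sec:analysis}

The theorem rests on the following Chernoff bound, which we prove afterwards.

\begin{lemma}\label{lem:chernoff}
For every node $u$, the value of $c_u$ after $r\ge1$ phases satisfies
\[
\Pr\left(\left|\frac{c_u}{r\gamma}-\frac{n_{o_u}}{n}\right|\ge\frac\alpha2\right)
\le2\exp\left(-\frac{r\gamma\alpha^2}{32}\right).
\]
\end{lemma}

\subsubsection*{From the Chernoff Bound to Consensus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $R\gamma\alpha^2/32\ge(b+2)\log n$. By Lemma~\ref{lem:chernoff} and a union bound,
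the following holds after phase $R$, except with probability $2n\cdot n^{-(b+2)}\le n^{-b}$.
Every node of opinion $1$ has its counter above $\theta=R\gamma(n_1+n_2)/(2n)$, and every
other node has its counter below $\theta$. All pairs broadcast in phase $R+1$ are copies of
the pairs $(o_w,c_w)$ set at this moment. So a pair whose second entry exceeds $\theta$
carries opinion $1$.

Let $Q$ be the matrix of phase $R+1$, let $u$ have opinion $1$, and let $v$ be any node.
Applying~\eqref{eq:smooth} to the indicator vector of $u$ gives $Q[u,v]\ge1/n-n^{-5}>0$.
Hence some walk leads from $u$ to $v$ during this phase, in each round staying put or
crossing an active edge. Along this walk the broadcast keeps the second entry above
$\theta$. The last update therefore sets $\plu_v=1$, at time
$(R+1)\tmix=O(T\cdot\tmix)$.

A node stores $\gamma+3\le L/T+4$ opinions, namely its tokens, $o_u$, $\dom_u$, and
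$\plu_u$. It also stores two integers $c_u,e_u\le(R+1)\gamma=O(L)$ and a clock that runs up
to $(R+1)\tmix$. Encoding the opinions as one number in base $k$, this takes
\[
(L/T+4)\log k+2\log L+\log(T\cdot\tmix)+O(1)
\]
bits. Since $L\ge12\log n$, the last term is at most $2\log L$ for large $n$.
\end{proof}

\subsubsection*{Bounding Products over Tokens}

\begin{lemma}[Maclaurin]\label{lem:maclaurin}
Let $A_1,\dots,A_\gamma$ be a uniformly random ordering of $\gamma$ non-negative numbers
with mean $a$. Then $\E[A_1\cdots A_m]\le a^m$ for $0\le m\le\gamma$.
\end{lemma}

\begin{proof}
Let $m\ge1$ and $W=A_1\cdots A_{m-1}$. We claim that $\E[WA_m]\le\E[WA_j]$ for every $j$.
For $j\ge m$ the two sides are equal by symmetry. For $j<m$ write $W=W'A_j$, where $W'$ is
the product of the other factors. The symmetry between $j$ and $m$ gives
\[
\E[WA_m]=\E[W'A_jA_m]\le\E\bigl[W'(A_j^2+A_m^2)/2\bigr]=\E[W'A_j^2]=\E[WA_j].
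\]
Averaging over $j=1,\dots,\gamma$ yields $\E[WA_m]\le a\,\E[W]$, and induction on $m$
finishes the proof.
\end{proof}

Let $w_j(t)$ be the node that holds token $j$ at time $t$.

\begin{lemma}\label{lem:product}
For every set $B$ of tokens, every $f\colon V\to[0,\infty)$, and all times $s<t$,
\[
\E_s\prod_{j\in B}f(w_j(t))\le\prod_{j\in B}(P_{s+1}\cdots P_tf)(w_j(s)).
\]
\end{lemma}

\begin{proof}
First let $s=t-1$, and condition on the history up to time $s$. Write into each slot of
round $t$ the value of $f$ at its address. The $\gamma$ numbers in the slots of a node $v$
have mean $(P_tf)(v)$. If $v$ holds $m$ tokens of $B$, these tokens draw $m$ of the numbers
without replacement. By Lemma~\ref{lem:maclaurin}, their product has expectation at most
$(P_tf)(v)^m$. Different nodes shuffle independently, so multiplying over $v$ proves the
case $s=t-1$. For general $s$, apply this case to rounds $t,t-1,\dots,s+1$ in turn, with the
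non-negative weights $f,\ P_tf,\ P_{t-1}P_tf,\dots$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Let $B$ be the set of tokens labeled $o_u$, let $p=n_{o_u}/n$, and let
$\lambda=\pm\alpha/4$. Consider a phase that starts at time $s$ and has matrix $Q$. Let $Z$
be the number of tokens of $B$ on $u$ at its end, which is the amount added to $c_u$. Let
$x(v)$ be the fraction of the tokens on $v$ at time $s$ that belong to $B$, and put
$q=(xQ)(u)$. The vector $x$ has mean $p$, so~\eqref{eq:smooth} gives $0\le q\le1$ and
$|q-p|\le n^{-5}\le\alpha/8$.

Apply Lemma~\ref{lem:product} with $f(u)=e^\lambda$ and $f=1$ elsewhere. Using $1+y\le e^y$
and $\sum_{j\in B}Q[w_j(s),u]=\gamma q$, we get
\begin{equation}\label{eq:mgf}
\E_s\,e^{\lambda Z}\le\prod_{j\in B}\Bigl(1+(e^\lambda-1)\,Q[w_j(s),u]\Bigr)
\le\exp\bigl((e^\lambda-1)\gamma q\bigr).
\end{equation}
Since $e^\lambda-1\le\lambda+\lambda^2$ for $|\lambda|\le1$, it follows that
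\[
\E_s\,e^{\lambda(Z-\gamma p)}\le\exp\bigl(\gamma\lambda(q-p)+\gamma\lambda^2q\bigr)
\le\exp\bigl(3\gamma\alpha^2/32\bigr).
\]
This holds whatever happened before the phase. Conditioning on one phase after another, we
obtain $\E\,e^{\lambda(c_u-r\gamma p)}\le\exp(3r\gamma\alpha^2/32)$. By Markov's inequality,
\[
\Pr\bigl(\lambda(c_u-r\gamma p)\ge r\gamma\alpha^2/8\bigr)\le\exp(-r\gamma\alpha^2/32).
\]
The two signs of $\lambda$ give the two tails.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with three remarks that it does
not depend on.

\myparagraph{Running Without Stopping}
If the nodes never stop, sum the failure probabilities over all $r\ge R$. The geometric
series is at most $n^{-b}/(1-e^{-\gamma\alpha^2/32})\le(1+32n^2)\,n^{-b}$. So for $b\ge3$,
with high probability all outputs are correct from the end of phase $R+1$ onwards.

\myparagraph{Negative Correlation}
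Take $f$ in Lemma~\ref{lem:product} to be the indicator of a set $D$ of nodes. Then all
tokens of $B$ lie in $D$ with probability at most that for independent random walks. This is
the central inequality of the original analysis~\cite[Lemma~9]{BFKMW}.

\myparagraph{Fewer Tokens than $2\Delta$}
If $\lceil L/T\rceil<2\Delta$, then \shuffle is not defined with that few tokens, here or
in~\cite{BFKMW}. A modified shuffle step achieves the same bounds in this range. Take
$\gamma=\lceil L/T\rceil$ and arrange the tokens in $\gamma$ layers, each with one token per
node. In every round, and independently in each layer, the active edges draw independent
uniform priorities from $[0,1]$, in the manner of Luby~\cite{Luby}. An active edge shares an
endpoint with $m\le2\Delta-1$ active edges, itself included. If its priority is the smallest
of these, it swaps its two tokens with probability $m/(2\Delta)$. The swaps form a matching,
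and each active edge swaps with probability exactly $1/(2\Delta)$, so each token moves
according to $P_t$. Given the past, $Z$ is now a sum of independent indicators, one per
layer, with total mean $\gamma q$. This gives $\E_s\,e^{\lambda Z}\le
\exp((e^\lambda-1)\gamma q)$ as in~\eqref{eq:mgf}, and the rest of the proof is unchanged.
The variant needs a constant number of message exchanges per round, as well as temporary
space for the priorities, which the memory bound does not count.

\end{document}
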